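\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\sss[1]{\mathfrak S_{#1}}
\newcommand\tsss[1]{\tilde{\mathfrak S}_{#1}}
\newcommand\mspn[1]{\overline{\langle#1\rangle}}
\newcommand\ev{\operatorname{ev}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ee[1]{\mathrm e_{#1}}
\newcommand\ff[1]{\mathrm f_{#1}}
\newcommand\emx[1]{\mathrm e_{#1}^{\max}}
\newcommand\fmx[1]{\mathrm f_{#1}^{\max}}
\newcommand\dn[1]{{\downarrow}_{#1}}
\newcommand\up[1]{{\uparrow}_{#1}}
\newcommand\dom{\trianglerighteq}

\title{Spin characters of the symmetric group which remain irreducible in characteristic $2$: a short proof}
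\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An irreducible character of a finite group may or may not stay irreducible when it is reduced modulo a prime. Fayers determined which spin characters of the symmetric group stay irreducible modulo $2$. We give a short proof of his classification. One family of characters is matched with Frobenius twists of Weyl modules, and all other characters are handled by the branching rules. The proof uses no character degrees, regularisation, Hecke algebras or Rouquier blocks.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a finite group and a prime $p$, one would like to list the ordinary irreducible characters whose reductions modulo $p$ are irreducible. For the symmetric group $\sss n$ with $p=2$ the list was found by James and Mathas \cite{jm2}. The double cover $\tsss n$ has further irreducible characters, the spin characters, and for these the list was found by Fayers \cite[Theorem 3.3]{f1}. The purpose of this paper is to give a simpler proof of Fayers's theorem, which appears below as Theorem~\ref{main}.

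The original proof has three main parts. The first combines the regularisation theorem of Bessenrodt and Olsson \cite{bo} with five families of inequalities between character degrees. The second computes part of the decomposition matrix of a Rouquier block, using three families of virtual projective characters, Hecke algebras and inverse decomposition matrices. The third is an induction with five cases and a number of subcases. Fayers later expressed all the spin decomposition numbers of Rouquier blocks in terms of Schur P-functions \cite{f2}, and Fayers and McDowell \cite{fm} decided when the reduction of a spin character is proportional to that of a Specht module. We are not aware of a second proof of the classification itself.

Our proof quotes the branching rules, the block classification and three classical results on Weyl modules. It uses no result proved in \cite{f1,f2,fm}. There are two main simplifications.
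\begin{itemize}
\item For the infinite families in the theorem, we record certain iterated restrictions of a Brauer character in a polynomial. A theorem of Erdmann \cite{erd} shows that irreducible Brauer characters give characters of simple $\mathrm{GL}_N$-modules. The spin characters in question give Frobenius twists of Weyl modules, possibly tensored with the natural module. Their decomposition can then be read off from Steinberg's tensor product theorem, in blocks of any weight.
\item For the remaining characters, one count of normal nodes and one product of restriction operators (Lemmas~\ref{normal} and~\ref{word}) replace the degree inequalities and most of the case analysis.
\end{itemize}

Several ideas are taken from earlier work. From \cite{f1} we take induction via maximal $i$-restriction, and the comparison of two spin characters with a common constituent. The two parts of Lemma~\ref{normal} are general forms of arguments in \cite[\S6]{f1}. The operators $E_r$ in Section~\ref{stdsec} are adjoint to those in \cite[\S5.3]{f1}, and the calculation of their effect follows the one given there. For Rouquier blocks, Theorem~\ref{decomp} is due to Fayers \cite[\S\S5.4--5.5]{f1}. Recovering weight spaces from divided powers is in the spirit of the Gelfand--Graev characters of Kleshchev and Muth \cite{km}.

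Section~\ref{backsec} states the results we quote, and Section~\ref{mainsec} states the main theorem. In Section~\ref{branchsec} we draw some consequences from the branching rules. Section~\ref{stdsec} proves the theorem for what we call \emph{standard} partitions, and Section~\ref{nonstdsec} proves it for all other partitions. We finish with a comment on the alternating group and an index of notation.

\section{Background}\label{backsec}

\subsection{Partitions}\label{partsec}

We write $|\la|$ for the size of a partition $\la$, $\ell(\la)$ for its length, $\la'$ for its conjugate and $\dom$ for the dominance order. We set $\la_r=0$ for $r>\ell(\la)$, but the word \emph{part} always means a positive part. We write $y\in\la$ if $y$ is a part of $\la$, and $\ev(\la)$ for the number of even parts. A partition is \emph{strict} if its parts are distinct. Sums $\la+\mu$ and multiples $a\la$ are formed row by row, and $\la\sqcup\mu$ is the partition whose parts are those of $\la$ together with those of $\mu$. The symbol $(0)$ means the empty partition $\varnothing$.

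The \emph{nodes} of $\la$ are the pairs $(r,c)$ with $1\le c\le\la_r$. A node $(r,c)$ has \emph{residue} $c-r$ modulo $2$ and \emph{spin residue} $\lfloor c/2\rfloor$ modulo $2$. An \emph{$i$-node} is a node of residue $i$. We say that $\nu/\rho$ is a \emph{vertical $r$-strip} if $\rho$ is a partition obtained from $\nu$ by removing $r$ nodes in distinct rows.

For $m\ge0$ we set
\[
\sigma^m=(m,m-1,\dots,1),\qquad \tau^m=(2m-1,2m-5,2m-9,\dots),
\]
where only the positive terms are kept. Thus $\tau^{2l}=(4l-1,\dots,7,3)$ and $\tau^{2l-1}=(4l-3,\dots,5,1)$ both have length $l$.

\subsection{The double cover and its characters}\label{charsec}

The group $\tsss n$ is generated by a central involution $z$ and involutions $s_1,\dots,s_{n-1}$, subject to $s_js_{j+1}s_j=s_{j+1}s_js_{j+1}$ and to $s_js_k=zs_ks_j$ for $|j-k|\ge2$. In characteristic $2$ it has the same simple modules as $\sss n$, namely the modules $D^\mu$ for strict partitions $\mu$ of $n$. We write $\varphi(\mu)$ for the Brauer character of $D^\mu$, and $\chi(\nu)$ for the Brauer character of the Specht module $S^\nu$. If $\varphi(\mu)$ occurs in $\chi(\nu)$, then $\mu\dom\nu$ \cite[Corollary 12.2]{jbook}.

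The \emph{spin characters} are the ordinary irreducible characters of $\tsss n$ whose kernels do not contain $z$. A strict partition $\la$ of $n$ labels one spin character if $\ev(\la)$ is even, and two if $\ev(\la)$ is odd \cite{hh}. In the second case the two differ by the sign character, so they have the same reduction modulo $2$. In both cases we write $\mspn\la$ for the reduction. It is convenient to rescale it, setting
\[
\zeta(\la)=2^{-\lfloor\ev(\la)/2\rfloor}\mspn\la .
\]

We work in the $\mathbb Q$-span of the $\varphi(\mu)$. An element of this space is \emph{non-negative} if all its coefficients are, and its \emph{constituents} are the $\varphi(\mu)$ with non-zero coefficient. An element is \emph{irreducible} if it equals some $\varphi(\mu)$.

\subsection{Blocks}\label{blocksec}

The \emph{content} of a partition is the pair $(c_0,c_1)$, where $c_i$ is the number of its $i$-nodes. The \emph{spin content} of a strict partition is defined in the same way using spin residues. Counting row by row, we find that
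\begin{align}
c_1-c_0&=\#\{r\text{ even}:\mu_r\text{ odd}\}-\#\{r\text{ odd}:\mu_r\text{ odd}\}\label{charge}
\intertext{for the content of $\mu$, and}
c_1-c_0&=\#\{y\in\la:y\equiv3\bmod4\}-\#\{y\in\la:y\equiv1\bmod4\}\label{spincharge}
\end{align}
for the spin content of $\la$.

\begin{thm}\label{blocks}
The $2$-blocks of $\tsss n$ are labelled by the contents of partitions of $n$. The characters $\chi(\mu)$ and $\varphi(\mu)$ lie in the block labelled by the content of $\mu$, and $\mspn\la$ lies in the block labelled by the spin content of $\la$.
\end{thm}

For $\chi(\mu)$ and $\varphi(\mu)$ this is the Brauer--Robinson theorem. For $\mspn\la$ it is \cite[Theorem 4.1]{bo}, which is stated in terms of the partition $(\lceil\la_1/2\rceil,\lfloor\la_1/2\rfloor,\lceil\la_2/2\rceil,\lfloor\la_2/2\rfloor,\dots)$. The content of that partition is the spin content of $\la$, as one sees by sending the odd and even columns of row $r$ of $\la$ to rows $2r-1$ and $2r$ respectively.

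\subsection{Branching rules}\label{rulesec}

Take $i\in\{0,1\}$, and suppose $\psi$ lies in the block of $\tsss n$ labelled $(c_0,c_1)$. Let $\ee i\psi$ be the component of the restriction of $\psi$ to $\tsss{n-1}$ in the block whose label is obtained by decreasing $c_i$ by $1$, or zero if there is no such block. Define $\ff i\psi$ similarly, by inducing to $\tsss{n+1}$ and increasing $c_i$. We extend these maps linearly. Restriction equals $\ee0+\ee1$, and all these maps preserve non-negativity. Hence a product of them which kills a non-negative element kills each of its constituents.

We write $\ee i^{(r)}=\ee i^r/r!$ and $\ff i^{(r)}=\ff i^r/r!$. For $\psi\ne0$, let $\varepsilon_i\psi$ be the largest $r$ with $\ee i^r\psi\ne0$, and let $\emx i\psi=\ee i^{(r)}\psi$ for this $r$. We define $\fmx i\psi$ analogously.

The classical branching rule says that $\ee i^{(r)}\chi(\mu)$ is the sum of $\chi(\nu)$ over all $\nu$ obtained from $\mu$ by removing $r$ removable $i$-nodes, and similarly for $\ff i^{(r)}$ and addable $i$-nodes. The rule for spin characters is as follows; the statement for induction is obtained by Frobenius reciprocity.

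\begin{thm}[{\cite[Theorem 10.2]{hh}}]\label{spinrule}
Restrict a spin character labelled by $\la$ to $\tsss{n-1}$ (respectively, induce it to $\tsss{n+1}$). The result is a sum of distinct spin characters, labelled by the strict partitions $\nu$ obtained from $\la$ by removing (respectively, adding) one node. For each such $\nu$, two characters labelled by $\nu$ occur if $\ev(\la)$ is even and $\ev(\nu)$ is odd, and one occurs otherwise.
\end{thm}

Now let $\mu$ be strict. List its addable and removable $i$-nodes from top to bottom, recording $+$ for an addable node and $-$ for a removable one. The result is the \emph{$i$-signature} of $\mu$. Cancel adjacent pairs $+-$ for as long as possible. The surviving removable nodes are \emph{normal}, and the surviving addable nodes are \emph{conormal}. We need the following parts of Kleshchev's modular branching rules.

\begin{thm}[{\cite[\S11.2]{kbook}}]\label{modrule}
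Suppose $\mu$ is strict and $i\in\{0,1\}$.
\begin{enumerate}
\item $\varepsilon_i\varphi(\mu)$ is the number of normal $i$-nodes of $\mu$. Moreover $\emx i\varphi(\mu)=\varphi(\mu^-)$ and $\fmx i\varphi(\mu)=\varphi(\mu^+)$, where the strict partitions $\mu^-$ and $\mu^+$ are obtained by removing all normal $i$-nodes and by adding all conormal $i$-nodes respectively.
\item $\varphi(\mu)$ is determined by $\varepsilon_i\varphi(\mu)$ and $\emx i\varphi(\mu)$.
\item If removing one normal $i$-node from $\mu$ leaves a strict partition $\nu$, then $\varphi(\nu)$ is a constituent of $\ee i\varphi(\mu)$.
\end{enumerate}
\end{thm}

\subsection{Weyl modules}\label{weylsec}

Consider $\mathrm{GL}_N$ over an algebraically closed field of characteristic $2$, where $N\ge1$ is at least the size of every highest weight under discussion. Let $\Delta(\nu)$ and $L(\nu)$ be the Weyl module and the simple module of highest weight $\nu$. Their formal characters are polynomials in $x_1,\dots,x_N$. The characters $\ch L(\nu)$ are linearly independent, and $\ch\Delta(\nu)$ is the Schur polynomial $s_\nu$. For partitions $\nu,\rho$ of the same size we put
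\[
d_{\nu\rho}=[\Delta(\nu'):L(\rho')],\qquad\text{so that}\qquad s_{\nu'}=\sum_\rho d_{\nu\rho}\ch L(\rho').
\]
These numbers do not depend on $N$. We have $d_{\nu\nu}=1$, and $d_{\nu\rho}=0$ unless $\rho\dom\nu$. See \cite{green,jan} for these facts.

Steinberg's tensor product theorem \cite[II.3.17]{jan} gives, for every partition $\beta$ and $t\in\{0,1\}$,
\begin{equation}\label{steinberg}
\ch L(2\beta+(t))=(\ch L(\beta))(x_1^2,\dots,x_N^2)\,(x_1+\dots+x_N)^t.
\end{equation}
The link with the symmetric group is the case $p=2$ of a theorem of Erdmann.

\begin{thm}[\cite{erd}]\label{erdmann}
Suppose $m\ge1$, and $\nu,\rho$ are partitions of the same size, both of length at most $m$. Then $\varphi(\sigma^{m-1}+2\rho)$ occurs in $\chi(\sigma^{m-1}+2\nu)$ with multiplicity $d_{\nu\rho}$.
\end{thm}

\begin{rmk}
This theorem comes from Donkin's results on tilting modules $T(\rho)$ for $\mathrm{GL}_m$ \cite{don}. The multiplicity of $\Delta(\nu)$ in $T(\rho)$ is $d_{\nu\rho}$. Taking a Frobenius twist and tensoring with the Steinberg module sends $T(\rho)$ to $T(\sigma^{m-1}+2\rho)$ and $\Delta(\nu)$ to $\Delta(\sigma^{m-1}+2\nu)$. One then applies the Schur functor. In our proof Theorem~\ref{erdmann} takes the place of the theorem of Turner on Rouquier blocks \cite[Theorem 132]{turn} which is quoted in \cite{f1}.
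\end{rmk}

\section{$2$-Carter partitions and the main theorem}\label{mainsec}

A partition $\alpha$ is \emph{$2$-Carter} if for each $r\ge1$ there is $s\ge0$ such that
\[
2^s>\alpha_{r+1}-\alpha_{r+2}\qquad\text{and}\qquad \alpha_r-\alpha_{r+1}\equiv-1\pmod{2^s}.
\]
For example, every partition of length at most $1$ is $2$-Carter. We use this condition through the classification of simple Weyl modules, which is the last result we quote.

\begin{thm}[{\cite[\S4]{jm1}, \cite[Lemma 3.14]{jcarter}}]\label{carter}
$\Delta(\alpha')$ is simple if and only if $\alpha$ is $2$-Carter.
\end{thm}

Now we can state the theorem to be proved.

\begin{thm}[Fayers]\label{main}
Let $\la$ be a strict partition. Then $\mspn\la$ is irreducible if and only if $\la$ has one of the following forms, where $\alpha$ denotes a $2$-Carter partition.
\begin{enumerate}
\item $\tau^{2l}+4\alpha$, with $l\ge0$ and $\ell(\alpha)\le l$.
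\item $\tau^{2l-1}+4\alpha$, with $l\ge1$ and $\ell(\alpha)\le l$.
\item $(\tau^{2l}+4\alpha)\sqcup(2)$, with $l\ge0$ and $\ell(\alpha)\le l$.
\item $(\tau^{2l-1}+4\alpha)\sqcup(2)$, with $l\ge1$ and $\ell(\alpha)\le l-1$.
\item $(2b)$ or $(4b-2,1)$, with $b\ge2$.
\item $(3,2,1)$.
\end{enumerate}
\end{thm}

We call $\la$ \emph{good} if $\mspn\la$ is irreducible. We call $\la$ \emph{standard} if it has one of the forms (1)--(4) with the $2$-Carter condition on $\alpha$ dropped. Equivalently, $\la$ is standard if its odd parts are congruent to each other modulo $4$, it has no even part greater than $2$, and it has a part $1$ whenever it has both a part $2$ and a part congruent to $1$ modulo $4$.

\section{Consequences of the branching rules}\label{branchsec}

\subsection{Cells}\label{cellsec}

For an even integer $a\ge2$, the \emph{cell} $C_a$ is the set $\{a-1,a,a+1\}$, whose elements we call its \emph{bottom}, \emph{centre} and \emph{top}. We also define the cell $C_0=\{1\}$, with top $1$. We call $C_a$ an \emph{$i$-cell} if $a/2\equiv i\pmod 2$. So the cells are
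\[
\{1\},\{3,4,5\},\{7,8,9\},\dots\quad(i=0),\qquad\qquad\{1,2,3\},\{5,6,7\},\{9,10,11\},\dots\quad(i=1).
\]

An \emph{$i$-lowering} of a strict partition takes a part $y$ which is the top or centre of an $i$-cell, and replaces it with $y-1$, provided $y-1$ is not already a part. (If $y=1$, the part is deleted.) This is the same as removing a node of spin residue $i$ so as to leave a strict partition. An \emph{$i$-raising} is the reverse move.

\begin{lemma}\label{divided}
For $\la$ strict, $\ee i^{(r)}\zeta(\la)=\sum_\nu2^{g(\nu)}\zeta(\nu)$. Here $\nu$ runs over the partitions obtainable from $\la$ by $r$ successive $i$-lowerings, and $g(\nu)$ is the number of even parts of $\nu$ which are not parts of $\la$. The same holds for $\ff i^{(r)}$ and $i$-raisings.
\end{lemma}

\begin{proof}
First take $r=1$. By Theorems~\ref{blocks} and~\ref{spinrule}, the partitions $\nu$ which occur are as claimed. The coefficient of $\zeta(\nu)$ is $2^{\lfloor\ev(\nu)/2\rfloor-\lfloor\ev(\la)/2\rfloor}$, doubled if $\ev(\la)$ is even and $\ev(\nu)$ is odd. This equals $2$ if $\ev(\nu)=\ev(\la)+1$, and $1$ if $\ev(\nu)=\ev(\la)$ or $\ev(\la)-1$.

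Now take any $r$. Moves in different $i$-cells are independent, and at most two moves can be made in one cell. If two are made, then their order is forced, their coefficients are $1$ and $2$ in some order, and no new even part results. So if $k$ cells receive two moves in passing from $\la$ to $\nu$, then there are $r!/2^k$ possible sequences of moves, each with coefficient $2^{k+g(\nu)}$. Dividing by $r!$ gives the result.
\end{proof}

Let $\la\dn i$ and $\la\up i$ be the results of making as many $i$-lowerings and as many $i$-raisings as possible. A \emph{gap} of $\la$ is a cell $C_a$ with $a\ge2$ such that $a-1,a+1\in\la$ and $a\notin\la$. The even parts of $\la\dn i$ or $\la\up i$ which are not parts of $\la$ are exactly the centres of the $i$-cells which are gaps. If there are $g$ such cells, then Lemma~\ref{divided} gives
\begin{equation}\label{max}
\varepsilon_i\zeta(\la)=|\la|-|\la\dn i|,\qquad\emx i\zeta(\la)=2^g\zeta(\la\dn i),\qquad\fmx i\zeta(\la)=2^g\zeta(\la\up i).
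\end{equation}
The smallest part can always be lowered, so if $\la\ne\varnothing$ then $\la\dn i\ne\la$ for some $i$.

\begin{lemma}\label{good}
Suppose $\la$ is good. Then $\ev(\la)\le1$, so that $\zeta(\la)=\mspn\la$. Furthermore $\la$ has no gaps, and $\la\dn i$ and $\la\up i$ are good for $i=0,1$.
\end{lemma}

\begin{proof}
We claim that if $\nu$ is strict and $2^s\zeta(\nu)$ is irreducible with $s\ge0$, then $s=0$. This is clear for $\nu=\varnothing$. Otherwise choose $i$ with $\nu\dn i\ne\nu$. By Theorem~\ref{modrule}(1) and \eqref{max}, $2^{s+g}\zeta(\nu\dn i)$ is irreducible for some $g\ge0$. By induction on $|\nu|$ we get $s+g=0$, proving the claim.

Applying the claim to $\mspn\la$ gives $\ev(\la)\le1$. Now $2^g\zeta(\la\dn i)$ and $2^g\zeta(\la\up i)$ in \eqref{max} are irreducible, so $g=0$ for both values of $i$. Thus $\la$ has no gaps. It follows that $\la\dn i$ and $\la\up i$ have at most one even part each, so they are good.
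\end{proof}

\subsection{The length of a constituent}

\begin{lemma}\label{stair}
$\zeta(\tau^m)=\varphi(\sigma^m)=\chi(\sigma^m)$ for all $m\ge0$. No other strict partition has the same spin content as $\tau^m$.
\end{lemma}

\begin{proof}
The equalities are trivial for $m=0$. Let $i\equiv m\pmod2$. All addable nodes of $\sigma^m$ have residue $i$, and no removable node does. All parts of $\tau^m$ are bottoms of $i$-cells, and $\tau^m\up i=\tau^{m+1}$. So applying $\fmx i$ to the equalities for $m$ gives those for $m+1$.

Suppose $\nu$ is strict with the same spin content as $\tau^m$. By \eqref{spincharge}, $\nu$ has at least $\ell(\tau^m)$ parts congruent to $2m-1$ modulo $4$. The parts of $\tau^m$ are the smallest positive integers in this congruence class, and $|\nu|=|\tau^m|$. Hence $\nu=\tau^m$.
\end{proof}

The next bound can also be extracted from the regularisation theorem in \cite{bo}, but a direct proof is short. Normal nodes are removed in a similar way in \cite{kmt}.

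\begin{lemma}\label{rows}
If $\varphi(\mu)$ is a constituent of $\zeta(\la)$, then $\ell(\mu)\le2k+\lceil\la_{k+1}/2\rceil$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $m=\ell(\mu)$. If $\mu\ne\sigma^m$, take $r$ minimal with $\mu_r-\mu_{r+1}\ge2$. Rows $1,\dots,r$ all end in nodes of the same residue $i$, so they have no addable $i$-nodes, and $(r,\mu_r)$ is normal. Removing this node leaves a strict partition of length $m$. Repeated use of Theorem~\ref{modrule}(3) shows that $\varphi(\sigma^m)$ is a constituent of an iterated restriction of $\varphi(\mu)$.

By Theorem~\ref{spinrule}, $\varphi(\sigma^m)$ is therefore a constituent of $\zeta(\nu)$ for some strict $\nu\subseteq\la$. Theorem~\ref{blocks} and Lemma~\ref{stair} give $\nu=\tau^m$. So $\la_{k+1}\ge2m-1-4k$ for all $k\ge0$, which rearranges to the stated bound.
\end{proof}

\subsection{Characters with many normal nodes}

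\begin{lemma}\label{normal}
Suppose $\psi=\varphi(\mu)$ and $m=\ell(\mu)$.
\begin{enumerate}
\item If $\varepsilon_0\psi+\varepsilon_1\psi\ge m$, then $\varepsilon_0\psi=0$ or $\varepsilon_1\psi=0$.
\item If $\varepsilon_i\psi\ge\max\{m-1,2\}$, then $\ee i\fmx{1-i}\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each non-empty row of a strict partition has one removable node and one addable node, and these have opposite residues. Consequently:
\begin{center}
$(*)$ if rows $r$ and $r+1$ end in nodes of different residues, the last node of row $r+1$ is not normal.
\end{center}
In (1), every row of $\mu$ ends in a normal node. By $(*)$ these nodes all have the same residue.

In (2), at most one row fails to end in a normal $i$-node. If a row $r<m$ ended in a $(1-i)$-node, then by $(*)$ both row $r$ and row $r+1$ would fail. So rows $1,\dots,m-1$ end in $i$-nodes. Write $\fmx{1-i}\psi=\varphi(\mu^+)$; we must show that $\mu^+$ has no normal $i$-node.

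If row $m$ of $\mu$ also ends in an $i$-node, then all addable $(1-i)$-nodes are conormal, and every non-empty row of $\mu^+$ ends in a $(1-i)$-node. If not, then $m-1\ge\varepsilon_i\psi\ge2$. The $(1-i)$-signature of $\mu$ consists of $m-1$ signs $+$, then one $-$, and possibly a final $+$. Only the signs in rows $m-1$ and $m$ cancel. So row $m-1$ is the only row of $\mu^+$ ending in an $i$-node. Since $m\ge3$, this node is not normal, by $(*)$.
\end{proof}

\section{Standard partitions}\label{stdsec}

Throughout this section we fix $l\ge0$ and write $\sigma=\sigma^{2l}$, $\tau=\tau^{2l}$ and $m=2l+1$. For a partition $\alpha$ with $\ell(\alpha)\le l$ and for $t\in\{0,1\}$, we set
\[
\la(\alpha,t)=(\tau+4\alpha)\sqcup(2t).
\]
This partition has at most one even part, so $\zeta(\la(\alpha,t))=\mspn{\la(\alpha,t)}$. We will find the constituents of this character using the operators $E_r=\ee0^{(r)}\ee1^{(r)}$.

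\begin{lemma}\label{pieri}
Suppose $r\ge0$.
\begin{enumerate}
\item If $\ell(\nu)\le m$, then $E_r\chi(\sigma+2\nu)=\sum_\rho\chi(\sigma+2\rho)$, summing over all $\rho$ such that $\nu/\rho$ is a vertical $r$-strip.
\item $E_r\zeta(\la(\alpha,t))=\sum_{\beta,u}\zeta(\la(\beta,u))$, summing over all $\beta$ and all $0\le u\le t$ such that $\alpha/\beta$ is a vertical $s$-strip with $2s+t-u=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every non-empty row of $\sigma+2\nu$ ends in a removable $1$-node. So $\ee1^{(r)}$ shortens $r$ distinct rows, which are then the only rows ending in $0$-nodes. Hence $\ee0^{(r)}$ must shorten the same rows again. The result is a partition exactly when removing one node from each of these rows of $\nu$ gives a partition.

(2) Consider $r$ successive $1$-lowerings of $\la(\alpha,t)$, followed by $r$ successive $0$-lowerings. An odd part is congruent to $3$ modulo $4$. It can move in the second stage only if it moved twice in the first, and then it can move at most twice. The part $2$ can move in the second stage only if it moved in the first, and then only once. So no part moves more often in the second stage than in the first. The totals agree, so each part moves equally often in the two stages.

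Thus each odd part is unchanged or is reduced by $4$, and the part $2$, if present, is unchanged or deleted. The outcome is $\la(\beta,u)$, with $\beta$ and $u$ as described. Conversely, each such $\la(\beta,u)$ arises in this way, from exactly one intermediate partition. Neither stage produces a new even part, so by Lemma~\ref{divided} the coefficient is $1$.
\end{proof}

\begin{thm}\label{decomp}
Suppose $\ell(\alpha)\le l$ and $t\in\{0,1\}$. Then
\[
\mspn{\la(\alpha,t)}=\sum_{\beta\dom\alpha}d_{\alpha\beta}\,\varphi\bigl(\sigma+2(\beta\sqcup\beta\sqcup(t))\bigr).
\]
\end{thm}

\begin{proof}
Let $w=2|\alpha|+t$, so that $|\la(\alpha,t)|=|\sigma|+2w$. Let $P$ be the set of partitions of $w$ of length at most $m$, and let $U$ be the span of the $\varphi(\sigma+2\rho)$ with $\rho\in P$.

\smallskip
\emph{Step 1: the characters $\zeta(\la(\alpha,t))$ and $\chi(\sigma+2\nu)$, for $\nu\in P$, lie in $U$.} Let $\varphi(\mu)$ be a constituent of one of them. Then $\ell(\mu)\le m$: in the first case by Lemma~\ref{rows} with $k=l$, and in the second because $\mu\dom\sigma+2\nu$. By Theorem~\ref{blocks}, \eqref{charge} and \eqref{spincharge}, the content of $\mu$ satisfies $c_1-c_0=l$. As $\ell(\mu)\le2l+1$, \eqref{charge} forces $\mu_2,\mu_4,\dots,\mu_{2l}$ to be odd and $\mu_1,\mu_3,\dots,\mu_{2l+1}$ to be even. Hence $\mu=\sigma+2\rho$ with $\rho\in P$.

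Theorem~\ref{erdmann} now gives
\begin{equation}\label{system}
\chi(\sigma+2\nu)=\sum_{\rho\in P}d_{\nu\rho}\,\varphi(\sigma+2\rho)\qquad(\nu\in P).
\end{equation}
This system is unitriangular, so the $\chi(\sigma+2\nu)$ form a basis of $U$.

\smallskip
\emph{Step 2: a formal character on $U$.} Fix $N>w$. Suppose $\psi\in U$, and $\gamma_1,\dots,\gamma_N\ge0$ have sum $w$. By Lemma~\ref{pieri}(1) we can write $E_{\gamma_1}\cdots E_{\gamma_N}\psi=c_\gamma(\psi)\chi(\sigma)$ for a scalar $c_\gamma(\psi)$. Define a linear map $\Theta$ on $U$ by
\[
\Theta(\psi)=\sum_\gamma c_\gamma(\psi)\,x_1^{\gamma_1}\cdots x_N^{\gamma_N}.
\]
A chain of vertical strips from $\nu$ down to $\varnothing$ is the same thing as a semistandard tableau of shape $\nu'$. So Lemma~\ref{pieri}(1) gives
\[
\Theta(\chi(\sigma+2\nu))=s_{\nu'}=\sum_{\rho\in P}d_{\nu\rho}\ch L(\rho')\qquad(\nu\in P),
\]
where the sum may be restricted to $P$ because $\rho\dom\nu$ implies $\ell(\rho)\le\ell(\nu)$. Comparing with \eqref{system}, we obtain
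\begin{equation}\label{simple}
\Theta(\varphi(\sigma+2\rho))=\ch L(\rho')\qquad(\rho\in P).
\end{equation}
In particular, $\Theta$ is injective.

\smallskip
\emph{Step 3: the image of the spin character.} Apply Lemma~\ref{pieri}(2) repeatedly, and recall from Lemma~\ref{stair} that $\zeta(\tau)=\chi(\sigma)$. A term of $\Theta(\zeta(\la(\alpha,t)))$ is specified by a chain of vertical strips from $\alpha$ down to $\varnothing$ and, if $t=1$, by the step at which the part $2$ is deleted. Each node of $\alpha$ contributes $2$ to the degree of its step, and the part $2$ contributes $1$. Hence
\[
\Theta(\zeta(\la(\alpha,t)))=s_{\alpha'}(x_1^2,\dots,x_N^2)\,(x_1+\dots+x_N)^t=\sum_{\beta\dom\alpha}d_{\alpha\beta}\ch L(2\beta'+(t)),
\]
using \eqref{steinberg}. The conjugate of $2\beta'+(t)$ is $\beta\sqcup\beta\sqcup(t)$, which lies in $P$. The theorem follows from \eqref{simple} and the injectivity of $\Theta$.
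\end{proof}

\begin{eg}
Take $l=2$, $\alpha=(1,1)$ and $t=0$. The composition factors of $\Delta(2)$ are $L(2)$ and $L(1,1)$, so $\mspn{11,7}=\varphi(6,5,4,3)+\varphi(8,7,2,1)$.
\end{eg}

\begin{cory}\label{stdcase}
A standard partition is good if and only if the partition $\alpha$ appearing in it is $2$-Carter.
\end{cory}

\begin{proof}
By Theorem~\ref{decomp}, the number of composition factors of $\mspn{\la(\alpha,t)}$ is the composition length of $\Delta(\alpha')$. So Theorem~\ref{carter} deals with the forms (1) and (3). A partition of the form (2) or (4) is $\la=(\tau^{2l-1}+4\alpha)\sqcup(2t)$, with $\alpha_l=0$ if $t=1$. Then $\la\up1=\la(\alpha,t)$ and $\la(\alpha,t)\dn1=\la$. By Lemma~\ref{good}, $\la$ is good if and only if $\la(\alpha,t)$ is.
\end{proof}

\section{Proof of Theorem~\ref{main} for non-standard partitions}\label{nonstdsec}

We must show that the good non-standard partitions are exactly those in (5) and (6). We divide according to the size of the even part.

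\subsection{Partitions with no even part greater than $2$}

\begin{propn}\label{small}
If $\la$ is good and has no even part greater than $2$, then $\la$ is standard or $\la=(3,2,1)$.
\end{propn}

\begin{proof}
Write $\psi=\zeta(\la)=\varphi(\mu)$. Let $k$ be the number of parts of $\la$ greater than $3$, and let $\pi$ consist of the remaining parts. We compute $\varepsilon_0\psi$ and $\varepsilon_1\psi$ from \eqref{max}, one cell at a time.

By Lemma~\ref{good}, $\la$ has no gaps. So a cell $C_a$ with $a\ge4$ contains at most one part of $\la$. It contributes $2$ if that part is its top, and $0$ otherwise. Thus each of the $k$ large parts contributes $2$ to $\varepsilon_0\psi$ if it is congruent to $1$ modulo $4$, and $2$ to $\varepsilon_1\psi$ if it is congruent to $3$. The absence of gaps also gives $\pi\ne(3,1)$, and the cells $C_0$ and $C_2$ contribute as follows.
\[
\begin{array}{c|ccccccc}
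\pi&\varnothing&(1)&(2)&(2,1)&(3)&(3,2)&(3,2,1)\\\hline
\text{to }\varepsilon_0\psi&0&1&0&1&0&0&1\\
\text{to }\varepsilon_1\psi&0&0&1&0&2&2&0
\end{array}
\]

Suppose $\pi\ne(3,2,1)$. Then $\varepsilon_0\psi+\varepsilon_1\psi=2k+\lceil\pi_1/2\rceil$, which is at least $\ell(\mu)$ by Lemma~\ref{rows}. So $\varepsilon_0\psi=0$ or $\varepsilon_1\psi=0$, by Lemma~\ref{normal}(1). In the first case all odd parts of $\la$ are congruent to $3$ modulo $4$. In the second they are all congruent to $1$, and $\pi$ is $\varnothing$, $(1)$ or $(2,1)$. Either way $\la$ is standard.

Suppose instead that $\pi=(3,2,1)$ and $k\ge1$. Replacing $\la$ with the good partition $\la\dn1$ changes neither $\pi$ nor $k$, so we may assume that the $k$ large parts are congruent to $1$ modulo $4$. Then $\varepsilon_0\psi=2k+1$, while $\ell(\mu)\le2k+2$ by Lemma~\ref{rows}. Lemma~\ref{normal}(2) gives $\ee0\fmx1\psi=0$. But $\la\up1$ has a part equal to $1$, so $\ee0\fmx1\psi\ne0$, a contradiction.
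\end{proof}

\subsection{Partitions with a larger even part}\label{largesec}

Let $\kappa$ be a strict partition of length $l$ whose parts are all odd and congruent modulo $4$. For $1\le j\le l$, let $\kappa^{(j)}$ be obtained from $\kappa$ by reducing the $j$th part by $1$. The next lemma separates $\kappa^{(j)}$ from $\kappa^{(l)}$ by removing two columns at a time. Column removal for spin decomposition numbers is studied, by different methods, in \cite{mor}.

\begin{lemma}\label{word}
If $j<l$, there is a product $W$ of operators $\ee0,\ee1$ such that $W\zeta(\kappa^{(j)})\ne0$ and $W\zeta(\kappa^{(l)})=0$.
\end{lemma}

\begin{proof}
Let $i$ be such that the parts of $\kappa$ are tops of $i$-cells. Take any $1\le h\le l$, and consider $\ee{1-i}\ee i\zeta(\kappa^{(h)})$. If the $i$-lowering moves a part other than the $h$th, then all parts are still tops or centres of $i$-cells, and no $(1-i)$-lowering is possible. So both lowerings must move the $h$th part. If $\kappa_h=1$, the result is therefore zero. Otherwise it is a positive multiple of $\zeta(\eta)$, where $\eta$ is obtained from $\kappa$ by reducing the $h$th part by $3$. (This is strict, because the parts of $\kappa$ differ by at least $4$.)

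We use induction on $\kappa_l$. If $\kappa_l=1$, we can take $W=\ee{1-i}\ee i$. Suppose $\kappa_l\ge3$, and let $\hat\kappa$ be obtained by reducing every part of $\kappa$ by $2$. The number $\kappa_h-3$ lies in no $i$-cell, and each of the other $l-1$ parts of $\eta$ admits exactly two $i$-lowerings. Hence, for every $h$,
\[
\ee i^{2l-2}\ee{1-i}\ee i\,\zeta(\kappa^{(h)})\quad\text{is a positive multiple of}\quad\zeta(\hat\kappa^{(h)}).
\]
By induction there is a suitable product $\hat W$ for $\hat\kappa$ and $j$, and we take $W=\hat W\ee i^{2l-2}\ee{1-i}\ee i$.
\end{proof}

\begin{eg}
Take $\kappa=(9,5)$ and $j=1$. Writing only the labels and ignoring positive scalars, the proof gives
\[
(8,5)\longmapsto(6,3)\longmapsto(4,1)\longmapsto(2,1),\qquad\qquad(9,4)\longmapsto(7,2)\longmapsto(5)\longmapsto0.
\]
\end{eg}

\begin{propn}\label{large}
Suppose $\la$ is good and has an even part $a\ge4$. Then either $\la=(a)$, or $\la=(a,1)$ and $a\equiv2\pmod4$.
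\end{propn}

\begin{proof}
By Lemma~\ref{good}, $a$ is the only even part of $\la$. Let $i\equiv a/2\pmod 2$, so that $C_a$ is an $i$-cell. We use induction on $|\la|$.

Suppose first that for some $h\in\{0,1\}$ we have $\la\dn h\ne\la$ and $a\in\la\dn h$. Since $\la\dn h$ is good, by induction either $\la\dn h=(a)$, or $\la\dn h=(a,1)$ and $i=1$. In both cases the part $a$ of $\la\dn h$ admits an $i$-lowering, so $h\ne i$. The second case is then impossible, since $\la\dn0$ never has a part $1$. So $\la\dn h=(a)$. Now $h$-lowerings do not move $a$, and the only part they can delete is a part $1$, when $h=0$. Hence $\la=(a,1)$ and $i=1$, as required.

So assume there is no such $h$. Since $a\in\la\dn{1-i}$, we have $\la\dn{1-i}=\la$. Hence $\la\dn i\ne\la$, and so $a\notin\la\dn i$. This means that $a$ is the only part of $\la$ in $C_a$. Furthermore, no part of $\la$ is the top of a $(1-i)$-cell, since such a part could be lowered. So all odd parts of $\la$ are tops of $i$-cells. Replacing $a$ with $a+1$ therefore gives a strict partition $\kappa$ whose parts are odd and congruent modulo $4$, and $\la=\kappa^{(j)}$ for some $j$.

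Let $l=\ell(\kappa)$ and $\psi=\zeta(\la)=\varphi(\mu)$. If $l=1$ we are done, so we assume $l\ge2$ and obtain a contradiction.

\smallskip
\emph{Case 1: $j<l$.} The partitions $\kappa^{(j)}$ and $\kappa^{(l)}$ have the same size and no gaps, and $\kappa^{(j)}\dn i=\kappa\dn i=\kappa^{(l)}\dn i$. So \eqref{max} gives
\[
\varepsilon_i\zeta(\kappa^{(l)})=\varepsilon_i\psi,\qquad\emx i\zeta(\kappa^{(l)})=\emx i\psi.
\]
As $\zeta(\kappa^{(l)})$ is non-negative, it has a constituent $\psi'$ with $\varepsilon_i\psi'=\varepsilon_i\psi$, and $\emx i\psi'$ is a constituent of $\emx i\psi$. Both $\emx i\psi'$ and $\emx i\psi$ are irreducible, so they are equal, and $\psi'=\psi$ by Theorem~\ref{modrule}(2). The product $W$ from Lemma~\ref{word} kills $\zeta(\kappa^{(l)})$, so it kills the constituent $\psi=\zeta(\kappa^{(j)})$. This contradicts the choice of $W$.

\smallskip
\emph{Case 2: $j=l$.} Now $a$ is the smallest part of $\la$. It admits one $i$-lowering and each other part admits two, so $\varepsilon_i\psi=2l-1\ge3$. Lemma~\ref{rows} gives $\ell(\mu)\le2l$, so $\ee i\fmx{1-i}\psi=0$ by Lemma~\ref{normal}(2). On the other hand, $a$ is a part of $\la\up{1-i}$, and every other part of $\la\up{1-i}$ either exceeds $a$ or equals $1$. As $a\ge4$, the part $a$ admits an $i$-lowering. So $\ee i\fmx{1-i}\psi\ne0$, a contradiction.
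\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{stdcase} proves the theorem for standard partitions. By Propositions~\ref{small} and~\ref{large}, a good partition which is not standard appears in (5) or (6). It remains to show that the partitions in (5) and (6) are good.

By Theorem~\ref{spinrule}, $\mspn{2b}$ restricts to $\mspn{2b-1}$ and $\mspn{3,2,1}$ restricts to $\mspn{3,2}$. The partitions $(2b-1)$ and $(3,2)$ are standard with $\ell(\alpha)\le1$, so they are good by Corollary~\ref{stdcase}. A Brauer character with an irreducible restriction is irreducible, so $(2b)$ and $(3,2,1)$ are good. Finally $(4b-2,1)=(4b-2)\up0$, which is good by Lemma~\ref{good}.
\end{proof}

\section{Future directions}

The corresponding classification for the double cover of the alternating group is proved in \cite{f2}. There one has to decide when $\zeta(\la)$ is irreducible for $\la$ with two even parts. Lemmas~\ref{divided}, \ref{rows} and~\ref{normal} place no restriction on the number of even parts, so they might shorten that proof too. We have not attempted this.

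\section{Index of notation}

\begin{tabular}{@{}p{2.9cm}p{10.8cm}l@{}}
$\ell(\la)$, $\ev(\la)$&the length of $\la$ and its number of even parts&\S\ref{partsec}\\
$\sigma^m$, $\tau^m$&$(m,m-1,\dots,1)$ and $(2m-1,2m-5,\dots)$&\S\ref{partsec}\\
$\varphi(\mu)$, $\chi(\mu)$&the Brauer characters of $D^\mu$ and $S^\mu$&\S\ref{charsec}\\
$\mspn\la$, $\zeta(\la)$&the reduction of a spin character, and its rescaling&\S\ref{charsec}\\
$\ee i$, $\ff i$, $\varepsilon_i$&$i$-restriction, $i$-induction, and $\varepsilon_i\psi=\max\{r:\ee i^r\psi\ne0\}$&\S\ref{rulesec}\\
$\emx i$, $\fmx i$&the highest non-vanishing divided powers&\S\ref{rulesec}\\
$d_{\nu\rho}$&$[\Delta(\nu'):L(\rho')]$&\S\ref{weylsec}\\
$C_a$&the cell with top $a+1$&\S\ref{cellsec}\\
$\la\dn i$, $\la\up i$&the results of all possible $i$-lowerings or $i$-raisings&\S\ref{cellsec}\\
$\la(\alpha,t)$, $E_r$&$(\tau^{2l}+4\alpha)\sqcup(2t)$ and $\ee0^{(r)}\ee1^{(r)}$&\S\ref{stdsec}\\
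$\kappa^{(j)}$&$\kappa$ with its $j$th part reduced by $1$&\S\ref{largesec}
\end{tabular}

\end{document}
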